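\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defin}{Definition}
\newtheorem{lem}{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cD}{{\mathcal D}}\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\bo}{\partial}
\newcommand{\al}{\alpha}\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}\newcommand{\De}{\Delta}
\newcommand{\ep}{\varepsilon}\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}\newcommand{\Si}{\Sigma}
\newcommand{\vp}{\varphi}\newcommand{\ze}{\zeta}

\begin{document}

\title[Capillary floating and Ulam's problem]
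{Capillary floating and Ulam's problem: non-spherical bodies at almost every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{floating in every orientation, surface tension, contact angle,
free boundary, small divisors, Nash--Moser theorem}

\subjclass{76B45, 35R35, 52A15, 58C15}


\begin{abstract}
We study Ulam's floating body problem in three dimensions under both
gravity and surface tension, the surface of the liquid being a free
boundary. For every contact angle and almost every density we construct
homogeneous, smooth, strictly convex bodies, other than balls, that float
stably in every orientation. They are centrally symmetric bodies of
revolution, and they bifurcate from balls of certain resonant sizes. For
almost every contact angle, no such bifurcation occurs from a ball that
floats with a flat liquid surface.
\end{abstract}

\maketitle

\tableofcontents

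\section{Introduction: Floating in every orientation under gravity and surface tension}

In the 1930s Ulam asked whether a homogeneous solid that floats in every
position has to be a ball \cite[Problem 19]{Sc}. The answer depends on
which forces are taken into account. The question has been studied in two
idealized models, and in both of them the surface of the liquid is a plane.

The first model keeps gravity and neglects surface tension. Auerbach
\cite{Au} found noncircular cylinders of density $1/2$ that float in every
position about their axis, and Wegner \cite{We} found examples at other
densities. In three dimensions, a centrally symmetric convex solution of
density $1/2$ is a ball \cite{Sch,Fa}. Non-spherical solutions of this
density were constructed by V\'arkonyi \cite{Va}, and strictly convex ones
by Ryabogin \cite{Ry}.

The second model keeps surface tension and neglects gravity. This is the
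floating in neutral equilibrium of \cite{RMBC,Fi}, where the plane must meet
the body at a prescribed contact angle $\ga$. Gutkin \cite{Gu} translated
the problem for cylinders into a problem about billiard caustics. He showed
that for $\ga\ne\pi/2$ noncircular solutions exist exactly when
$\tan n\ga=n\tan\ga$ for some $n>1$. In three dimensions Finn and Sloss
\cite{FS} proved that the ball is the only solution.

A real liquid is subject to both forces, and its surface is not a plane. It
forms a meniscus, which solves a nonlinear free boundary problem depending
on the orientation of the body. V\'arkonyi \cite{Va} formulated Ulam's
problem in this setting and described it as completely unexplored. We know
of no later result on it. In the recent experiments \cite{PCF}, the
capillary torque appears as a source of deviation from the first model.

\medskip

Our main result, Theorem~\ref{main}, is that Ulam's question has a negative
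answer in the full model, and that this is the typical situation. \emph{Fix
any liquid and any contact angle $0<\ga<\pi$. For almost every relative
density $\rho>0$ there are smooth, strictly convex, homogeneous bodies in
$\R^3$ that are not balls and float stably in every orientation.} The bodies
are centrally symmetric. They can be taken arbitrarily small, and they may
be heavier than the liquid.

The reason that almost all densities occur is that the full model has no
scaling symmetry. The size of the body is therefore a parameter, and we tune
it to a resonance. Theorem~\ref{rigid} shows that, for almost every $\ga$,
this mechanism does fail at one density. It is the density at which a ball
leaves the surface flat, as in neutral equilibrium. We do not prescribe the
size of the body. We also make no claim about the limiting cases of zero
gravity and zero surface tension.

\medskip

The paper is organized as follows. Section~\ref{energy} describes the model
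and the floating ball. In section~\ref{reduced} we eliminate the meniscus,
so that the energy becomes a function of the orientation; our task is to
make this function constant. Its linearization at a ball is diagonal in
spherical harmonics. The vanishing of its eigenvalues is a chain of
equations for Legendre polynomials, which takes the place of
$\tan n\ga=n\tan\ga$. We study these equations in section~\ref{reson}.

Gutkin's problem is linear in the radius of curvature, so a resonance
immediately yields a solution. Ours is nonlinear and has small divisors.
For a body of revolution, the contact line crosses the plane of symmetry at
two points. The correspondence between them is a circle map, similar to a
billiard map on an invariant curve. In section~\ref{normal} we show that,
if this map is conjugate to a Diophantine rotation and one more scalar
condition holds, the linearized operator is equivalent to that of a ball up
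to a harmless error. In section~\ref{nash} we solve the equations by the
Nash--Moser theorem, and section~\ref{impli} contains the conclusions for
floating.

Several tools come from earlier work. Ambrozio, Marques and Neves
\cite{AMN} used Hamilton's implicit function theorem \cite{Ha} to make a
reduced area functional constant, in their construction of Zoll families of
minimal hypersurfaces; their problem has no small divisors. Fixing a
frequency by means of a parameter goes back to Moser \cite{Mo} and Herman
\cite{He}. Reducing a linearized operator to constant coefficients modulo
terms of lower order is the strategy of Iooss, Plotnikov and Toland
\cite{IPT} for standing water waves.

\section{The energy and the floating ball}\label{energy}

Let $K\subset\R^3$ be a convex body with smooth boundary. We use a frame
that translates with the body. The body then occupies $QK$, where
$Q\in SO(3)$ is its orientation, and the undisturbed level of the liquid is
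$x_3=h$. Set $e=(0,0,1)$ and $z=x_3-h$.

An \emph{interface} is a smooth embedded surface $\Si$ outside the body,
meeting it transversally along a closed curve $\Ga=\bo\Si$. Outside a
compact set, $\Si$ is the graph of a function $z(x_1,x_2)$ that is square
integrable with all its derivatives. The liquid is bounded by $\Si$ and by
the wetted part $S$ of the surface of the body. Let $N$ be the normal to
$\Si$ pointing out of the liquid, and let $\nu$ be the outer normal of the
body. The energy, divided by the surface tension, is
\begin{multline}\label{en}
\cE=\int_\Si\Big(1-N_3+\frac{\ka}{2}z^2N_3\Big)
+\int_S\Big(\nu_3-\cos\ga-\frac{\ka}{2}z^2\nu_3\Big)
+\ka\rho\int_{QK}z .
\end{multline}
By the divergence theorem, this is the usual sum of the area of $\Si$, the
wetting energy $-|S|\cos\ga$, and the gravitational energy of the liquid and
the body, less the energy of the undisturbed liquid. Here $\rho$ is the
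relative density of the body and $\ka>0$ is the capillary constant.
Replacing $K$ by $tK$ and $\ka$ by $\ka/t^2$ gives an equivalent problem.
Thus, in a given liquid, choosing $\ka$ amounts to choosing the size of $K$.

\begin{defin}
An \emph{equilibrium} is a triple $(Q,h,\Si)$ that is critical for $\cE$
with respect to all three variables. It is \emph{stable} if the second
variation in $(h,\Si)$ is positive definite. The body \emph{floats (stably)
in every orientation} if it has a (stable) equilibrium for every $Q$.
\end{defin}

The equilibrium conditions are the Young--Laplace equation
$\operatorname{div}N+\ka z=0$ on $\Si$, Young's law $N\cdot\nu=\cos\ga$ on
$\Ga$, and the balance of forces and torques. Suppose that the first two
hold, and deform the body and $\Si$ together by a compactly supported vector
field $\Xi$. Let $t_\Si,t_S$ be the outer conormals of $\Si,S$. Young's law
gives $t_\Si-t_S\cos\ga=-\nu\sin\ga$. Hence the first variation of area
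yields
\begin{equation}\label{var}
\dot\cE=-\sin\ga\oint_\Ga\Xi\cdot\nu
-\int_S(H\cos\ga+\ka z)\,\Xi\cdot\nu
+\ka\rho\int_{\bo(QK)}z\,\Xi\cdot\nu ,
\end{equation}
where $H=\operatorname{div}\nu$.

\medskip

Now let $K$ be the unit ball, and let $\Ga$ be the parallel with polar angle
$\vp$. Throughout the paper,
$$
p=(\ga,\vp,\ka),\qquad \psi=\vp-\ga,\qquad c=\cos\vp,\qquad s=\sin\vp .
$$
For $|\psi|<\pi/2$ the exterior problem
\begin{equation}\label{men}
\Big(\frac{rw'}{\sqrt{1+w'^2}}\Big)'=\ka rw\quad(r>s),\qquad
w'(s)=-\tan\psi,\qquad w(\infty)=0
\end{equation}
has a unique solution. It has the sign of $\psi$, it is monotone, and it
decays exponentially with its derivatives \cite{JP,Si}. Set $\ze=w(s)$. The
linearization of \eqref{men} is a coercive Neumann problem, so $\ze$ is
analytic in $(s,\psi,\ka)$. Multiplying the equation for $\bo_\psi w$ by
$\bo_\psi w$ and integrating shows that $\bo_\psi\ze>0$ at fixed $s,\ka$.

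Integrating \eqref{men} gives $|w'|\le|\tan\psi|$ and
$\ka\int_s^\infty rw\,dr=s\sin\psi$. Keeping only the interval $[s,s+1]$ in
this integral, we get
\begin{equation}\label{zeta}
\ka|\ze|\le|\sin\psi|+\ka|\tan\psi| .
\end{equation}
Let $\cD$ be the open set of $p\in(0,\pi)^2\times(0,\infty)$ with
$|\psi|<\pi/2$ and
$$
|\tan\psi|<s,\qquad \ka|\ze|<1,\qquad
\cos\psi+\Big(\ka\ze+\frac{\sin\psi}{s}\Big)c>0 .
$$
It contains all points with $\psi=0$. By \eqref{zeta}, for every $\ga$ it
contains a rectangle $|\psi|<\psi_0$, $0<\ka<1$. Define
\begin{equation}\label{rho}
\rho(p)=\frac{2+3c-c^3}{4}-\frac34s^2\ze-\frac{3s\sin\psi}{2\ka}.
\end{equation}
We allow negative values of $\rho$ as a formal parameter.

\begin{lem}\label{ball}
Let $p\in\cD$ and $\rho=\rho(p)$. The level $h=c-\ze$ and the graph
$z=w(r)$ form an equilibrium of the unit ball. Its second variation in
$(\Si,h)$ is coercive on $H^1\times\R$. Moreover, at fixed $\vp,\ka$,
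\begin{equation}\label{twist}
\frac{\bo}{\bo\ga}\,\frac{2\cos\ga+\ka\ze}{\sin\ga}\ne0 .
\end{equation}
\begin{proof}
The graph stays outside the ball because $|\tan\psi|<s$. Young's law is the
relation $\ga=\vp-\psi$. The equation
$$
\bo_h\cE=-\ka\int_\Si zN_3+\ka\int_Sz\nu_3-\frac{4\pi}3\ka\rho=0
$$
is \eqref{rho}.

Displace the graph vertically by $g$ and the level by $\dot h$. The polar
angle of the contact line changes by $\dot\vp=-g\cos\psi/\sin\ga$. The slope
angle there changes by $\dot\psi=-\cos^2\psi\,(g_r+cw''\dot\vp)$, and
$w''\cos^3\psi=\ka\ze+s^{-1}\sin\psi$ by \eqref{men}. So the linearization
$\dot\psi=\dot\vp$ of Young's law reads $g_r\cos^3\psi=k_0g$, where
$$
k_0=\frac{\cos\psi}{\sin\ga}
\Big(\cos\psi+\Big(\ka\ze+\frac{\sin\psi}{s}\Big)c\Big)>0 .
$$
Linearizing the other two equations as well, we find that the second
variation is
$$
\int_{r>s}\Big(\frac{g_r^2}{(1+w'^2)^{3/2}}
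+\frac{|\nabla g|^2-g_r^2}{(1+w'^2)^{1/2}}+\ka(g-\dot h)^2\Big)
+\pi\ka s^2\dot h^2+k_0\oint_\Ga g^2 .
$$
This is coercive in $(g-\dot h,\dot h)$. Finally, the derivative in
\eqref{twist} equals
$-(2+\ka\ze\cos\ga+\ka\sin\ga\,\bo_\psi\ze)/\sin^2\ga<0$.
\end{proof}
\end{lem}

\section{The reduced energy and its linearization}\label{reduced}

We use the language of tame Fr\'echet spaces and smooth tame maps
\cite{Ha}. Products, compositions, inversion of diffeomorphisms and
nonlinear differential operators are smooth tame. If a smooth tame family of
linear maps has a continuous tame family of inverses, then the latter is
smooth tame. We need two further results of \cite[Part III]{Ha}.

\begin{itemize}
\item[(H1)] (Theorem 1.1.1.) Suppose that the differential of a smooth tame
map is invertible at every point of an open set, and that the inverses form
a smooth tame family. Then the map is locally invertible, with smooth tame
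local inverses.
\item[(H2)] (Theorem 3.3.1.) Let $\cF(X,\ep)$ be smooth tame, with
$\cF(X_0,0)=0$. Suppose that near $(X_0,0)$ there are smooth tame families
of linear maps $\mathcal V$ and bilinear maps $\mathcal Q$ such that
$D_X\cF\,\mathcal Vy=y+\mathcal Q(\cF,y)$. Then there is a smooth curve
$X(\ep)$ with $X(0)=X_0$ and $\cF(X(\ep),\ep)=0$ for small $\ep$.
\end{itemize}

We write $\|\cdot\|_k$ for the norm of $H^k$. For small
$u\in C^\infty(S^2)$, let $K_u$ be the body with radial function $1+u$. The
pair $(u,p)$ stands for the body $K_u$ with the constants $\ga$, $\ka$,
$\rho(p)$.

\begin{prop}\label{red}
Let $p_*\in\cD$. For $(u,p)$ near $(0,p_*)$ and every $Q$ there is a unique
pair $(h,\Si)$, close to the equilibrium of the ball, that is critical for
$\cE$ at fixed $Q$. Its second variation is positive definite. As a function
of $Q$, this pair depends on $(u,p)$ in a smooth tame way. So does its energy
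$E(u,p)$, which is a smooth function of $Q^{-1}e\in S^2$. These
configurations are all equilibria if and only if $E(u,p)$ is constant.
\begin{proof}
Let $(h_*,\Si_*)$ be the equilibrium at $p_*$. Choose a rotationally
symmetric vector field that lies in the meridian planes, is transversal to
$\Si_*$, is tangent to the unit sphere, and equals $e$ outside a compact
set. Given $w\in H^\infty(\Si_*)$ and $h$, move each $y\in\Si_*$ along this
field for the time $w(y)+h-h_*$. Then apply a compactly supported radial
diffeomorphism, affine in $u$, that takes the unit ball to $QK_u$. This
parameterizes the nearby interfaces.

In these coordinates $\cE$ is a first order functional of $w$ on the fixed
surface $\Si_*$, with a boundary term and a scalar variable $h$. Regard
$w\in H^\infty(SO(3)\times\Si_*)$ and $h\in C^\infty(SO(3))$ as functions of
$Q$. The Euler--Lagrange operator is then a smooth tame map of $(w,h,u,p)$.

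For each $Q$, its linearization in $(w,h)$ is a second order elliptic
problem with a conormal boundary condition and one scalar unknown. By
Lemma~\ref{ball} this problem is coercive near the base point, hence
uniquely solvable. Differentiating it in $Q$ and $y$, and using the $H^2$
estimate and interpolation, we get the usual tame estimates for the inverse,
as in \cite[II.3.3]{Ha}. The unbounded end causes no difficulty, since there
the coefficients are bounded and tend to those of $\ka-\De$.

Now (H1) gives the solution. It is unique for each $Q$, because $\cE$ is
strictly convex in $(w,h)$ near the base point. By uniqueness it is
equivariant under rotations about $e$, so its energy depends only on
$Q^{-1}e$. Since $(h,\Si)$ is critical, the derivative of $E$ in $Q$ equals
the partial derivative of $\cE$ in $Q$. This proves the last claim.
\end{proof}
\end{prop}

Set $\cL=D_uE(u,p)$. It is given by \eqref{var}, with $\Xi$ the radial
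displacement of the boundary. Let $P_l$ be the Legendre polynomials, and set
$d_l=l(l+1)$.

\begin{prop}\label{mult}
At $u=0$ the operator $\cL$ commutes with rotations. It multiplies the
spherical harmonics of degree $l\ge2$ by
\begin{equation}\label{lam}
\la_l(p)=\frac{2\pi s}{d_l}
\Big[s^2\Big(\sin\ga+\frac{\ka s}{d_l-2}\Big)P_l''(c)+F(p)P_l'(c)\Big],
\end{equation}
where $F=2\sin\psi+\ka s\ze$. Locally uniformly on $\cD$,
\begin{equation}\label{asy}
\la_l=-2\sin\ga\sqrt{\frac{2\pi s}{l}}
\Big[\cos\Big(\Big(l+\frac12\Big)\vp-\frac\pi4\Big)+r_l(p)\Big],
\end{equation}
with $r_l=O(1/l)$ and $\nabla r_l=O(1)$.
\begin{proof}
Harmonics of degree $l\ge 2$ are orthogonal to affine functions. Thus
\eqref{var} and the Funk--Hecke formula give
$$
\frac{\la_l}{2\pi}=-s\sin\ga\,P_l(c)
+\int_c^1\big(2\cos\ga+\ka\ze+\ka(t-c)\big)P_l(t)\,dt .
$$
By Legendre's equation $d_lP_l=2cP_l'-s^2P_l''$, and
$$
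\int_c^1P_l\,dt=\frac{s^2P_l'(c)}{d_l},\qquad
\int_c^1(t-c)P_l\,dt=\frac{s^4P_l''(c)}{d_l(d_l-2)} .
$$
This proves \eqref{lam}. The classical asymptotics of $P_l$ and of its
derivatives \cite[Theorem 8.21.8]{Sz} give \eqref{asy}. The two integrals
are $O(l^{-3/2})$, and their derivatives are $O(l^{-1/2})$.
\end{proof}
\end{prop}

\begin{lem}\label{meas}
Let $q(t)$ be a Lipschitz curve in a compact subset of $\cD$. Suppose that
$|q'|\le C$ and that $\vp(q(t))$ is monotone, with derivative at least $1/C$
in absolute value. There are $l_1,C_1$, depending only on $C$ and the compact
set, such that for $l\ge l_1$ and $0<\de\le1$
$$
\operatorname{meas}\{t:|\la_l(q(t))|<\de l^{-7/4}\}\le C_1\de l^{-5/4}.
$$
\begin{proof}
For large $l$, the set lies in the $O(l)$ intervals where the cosine in
\eqref{asy} is less than $1/2$ in absolute value. On each of them the bracket
in \eqref{asy} is monotone, with derivative at least $l/(2C)$ in absolute
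value. On our set the bracket is $O(\de l^{-5/4})$.
\end{proof}
\end{lem}

\section{Resonant balls and a chain of Legendre equations}\label{reson}

\begin{defin}\label{simple}
Let $m\ge2$ be even. A point $p_*\in\cD$ is a \emph{simple resonance of
degree $m$} if the following holds.
\begin{itemize}
\item[i)] $\la_m(p_*)=0$, and $\la_l(p_*)\ne0$ for all other $l\ge2$.
\item[ii)] The map $\Theta=(\ga,\rho,\la_m)$ is a local diffeomorphism at
$p_*$.
\item[iii)] Along the curve $\ga=\mathrm{const}$, $\la_m=0$ we have
$d\vp/d\rho\ne0$ at $p_*$.
\end{itemize}
\end{defin}

Condition i) is the counterpart of Gutkin's conjecture \cite{Gu} that the
equations $\tan n\ga=n\tan\ga$ have no common nontrivial solutions. Our
equations define curves, and we only need to show that different curves do
not overlap.

\begin{prop}\label{res}
Fix $0<\ga<\pi$ and $0<\ka_0<1$. Almost every real number is the density of
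a simple resonance with contact angle $\ga$ and with $\ka<\ka_0$.
\begin{proof}
We work in the rectangle $|\psi|<\psi_0$, $0<\ka<\ka_0$, with the
coordinates $(\vp,\ka)$.

\emph{Step 1. Generic points.} For fixed $\psi\ne0$, formula \eqref{rho}
shows that $\rho\to-(\operatorname{sgn}\psi)\infty$ as $\ka\to0$. So $\rho$
takes all real values, and $\bo_\ka\rho\not\equiv0$. Linearizing
\eqref{men} at $\psi=0$, we get
$$
\bo_\psi F\big|_{\psi=0}=2+xK_0(x)/K_1(x),\qquad x=\sqrt\ka\,\sin\ga ,
$$
where $K_0,K_1$ are the modified Bessel functions. As $x\to0$, the last term
is asymptotic to $x^2\log(1/x)$. Therefore $F$ is not an affine function of
$\ka$. Hence $\bo_\ka F\not\equiv0$ and, by \eqref{lam}, $\la_l\not\equiv0$
for every $l\ge2$.

All these functions are analytic, so their zeros form a null set. By Sard's
theorem and the coarea formula, for almost every $\rho_0$ there is a point
$p_0$ with $\rho(p_0)=\rho_0$ at which none of them vanishes. Fix a small
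compact neighborhood $O$ of $p_0$ on which $\bo_\ka\rho$ and $\bo_\ka F$ do
not vanish.

\emph{Step 2. A resonance curve.} Since $\bo_\ka\rho\ne0$, the angle $\vp$
is a coordinate on the curve $\rho=\rho_0$ near $p_0$. By \eqref{asy}, for
every large even $m$ the function $\la_m$ has a simple zero on this curve
inside $O$. Near this zero ii) holds, and $\la_m=0$ is an analytic arc
$\mathcal C\subset O$, parameterized by $\rho$ in an interval around
$\rho_0$.

The zeros of $P_l'$ are simple. Hence the equation $\la_l=0$ is equivalent to
\begin{equation}\label{chain}
\frac{P_l''(c)}{P_l'(c)}=-G_l,\qquad
G_l=\frac{F}{s^2\big(\sin\ga+\ka s/(d_l-2)\big)} .
\end{equation}
In $C^1(O)$ we have $G_l=G_\infty+O(1/d_l)$, where
$G_\infty=F/(s^2\sin\ga)$ and $\bo_\ka G_\infty\ne0$. So $\bo_\ka G_m\ne0$
for large $m$, and by \eqref{chain} $\vp$ is not constant on $\mathcal C$.

\emph{Step 3. Different curves do not overlap.} Suppose that $\la_l$ vanishes
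identically on $\mathcal C$. Write a subarc of $\mathcal C$ as $\ka=\ka(c)$.
The function $P_l'$ satisfies $s^2y''-4cy'+(d_l-2)y=0$. Differentiating
\eqref{chain} along the arc, we obtain
$$
d_l-2=s^2\big(\bo_cG_l+\ka'\bo_\ka G_l-G_l^2\big)-4cG_l .
$$
Thus $d_l=s^2\ka'\bo_\ka G_\infty+O(1+|\ka'|/d_l)$. The same holds for $m$,
and for large $m$ it gives $\ka'=O(d_m)$. Subtracting the two relations, we
get
$$
|d_l-d_m|\le C(1+d_m/d_l),
$$
where $C$ depends only on $O$ and does not increase when $O$ shrinks.

Before choosing $m$, shrink $O$ so that the finitely many $\la_l$ with
$d_l<2C$ have no zeros in it. Then $d_l\ge2C$, so $|d_l-d_m|\le C+d_m/2$. For
large $m$ this gives $d_l\ge d_m/3$, and hence $|d_l-d_m|\le4C$. For large
$m$ this forces $l=m$.

By analyticity, i) and iii) hold at all but countably many points of
$\mathcal C$. So almost every $\rho_0$ lies in an open interval in which all
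but countably many numbers have the required property. Countably many of
these intervals cover their union, and the claim follows.
\end{proof}
\end{prop}

\section{Bodies of revolution: A normal form}\label{normal}

Fix a simple resonance $p_*$ of degree $m$, a small closed ball
$\mathcal B\subset\cD$ around it, and $\de>0$. Let $\La$ be the compact set
of $q\in\mathcal B$ such that
\begin{equation}\label{dio}
\begin{aligned}
|\sin2k\vp(q)|&\ge\de k^{-2}&&\text{for all }k\ge1,\\
|\la_l(q)|&\ge\de l^{-7/4}&&\text{for all even }l\ge2,\ l\ne m .
\end{aligned}
\end{equation}
We will see in section~\ref{impli} that $\La\ne\emptyset$ for small $\de$.
Set $\om=\vp(q)$ and $\cL_0=D_uE(0,q)$. Our aim is to compare $\cL$ with
$\cL_0$ when $(u,p)$ is close to $(0,q)$.

\subsection{Conventions}
In this section and the next one, \emph{every object is a Lipschitz function
of $q\in\La$}. Each norm of such a family is the supremum plus the Lipschitz
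constant. Lipschitz families in a tame space form a tame space. By the mean
value theorem, a smooth tame map induces a smooth tame map of families. We
apply (H1) and (H2) in these spaces, near the family $(u,p)=(0,q)$. All our
linear operators act separately for each $q$, and their estimates are uniform
in $q$. Constants may depend on $\de$.

Let $\cH$ be the space of smooth even functions on $S^2$ that are
\emph{zonal}, that is, invariant under rotations about $e$. We also write
$v\in\cH$ as a function of $n\cdot e$. From now on $u\in\cH$. The body $QK_u$
then depends only on its axis $n=Qe$. We regard $E(u,p)$ as a function of
$n$; it belongs to $\cH$.

Let $R_t$ be the rotation about the $x_2$-axis with
$R_te=(\sin t,0,\cos t)$, and let $Y$ be the vector field that generates it.
The great circle $M=\{n_2=0\}$ is parameterized by $\be\mapsto R_\be e$, and
$Y=\bo_\be$ on $M$. Set $e'=R_\om e$ and
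$$
Jv(n)=v(n\cdot e'),\qquad
\Pi=\text{the average over rotations about }e .
$$
A prime on a zonal function, vector field or map denotes its transport by
$R_\om$. Every object below is invariant under $n\mapsto-n$.

Let $\cP$ be the space of smooth $\pi$-periodic functions of $\be$.
Restriction to $M$ identifies $\cH$ with the even elements of $\cP$. It
identifies the zonal vector fields along meridians with the odd elements.
Likewise, a map $\be\mapsto\be+V(\be)$ with small odd $V\in\cP$ extends to a
zonal diffeomorphism of $S^2$. These identifications are tame, because
$\cos k\be$ is a polynomial of degree $k$ in $n\cdot e$.

A smooth tame family of linear operators $\cR$ has \emph{order zero} if, for
some $r$ and all integers $k\ge0$,
\begin{equation}\label{zero}
\|\cR v\|_k\le C_k\big(\|v\|_k+\|u\|_{k+r}\|v\|_0\big).
\end{equation}
We write $\equiv$ for equality modulo such operators. The operators $\Pi$ and
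$J$ have order zero. So do multiplication by a function and composition with
a diffeomorphism close to the identity, provided that these depend on $(u,p)$
in a smooth tame way. This follows from the chain rule, a change of variables
and interpolation. Products and averages of operators of order zero have
order zero.

\subsection{Three lemmas}

\begin{lem}\label{coh}
Every $Z\in\cP$ has a unique decomposition of each of the following two
types, and the summands are tame linear functions of $Z$:
\begin{itemize}
\item[i)] $Z(\be)=Z_1(\be-\om)+Z_2(\be)+\mathrm{const}$, with
$Z_1,Z_2\in\cP$ odd;
\item[ii)] $Z(\be)=Z_1(\be-\om)+Z_2(\be)$, with $Z_1,Z_2\in\cP$ even and
$Z_1$ of mean zero.
\end{itemize}
\begin{proof}
In i) the constant is the mean of $Z$. If $Z_1=\sum z_k\sin2k\be$, then the
even part of $Z_1(\be-\om)$ is $-\sum z_k\sin2k\om\,\cos2k\be$. This
determines $Z_1$, and the odd part of the equation determines $Z_2$. Claim
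ii) is the same with the parities exchanged. By \eqref{dio}, the Lipschitz
norm of $1/\sin2k\om$ grows polynomially in $k$.
\end{proof}
\end{lem}

\begin{lem}\label{parts}
{\em i)} If a vector field $\xi$ on $S^2$ is perpendicular to $M$ at the
points of $M$, then $\Pi\xi J\equiv0$.

\noindent{\em ii)} If a function $k$ vanishes on $M$, then
$\Pi k(1-\De)J=\Pi P_1J$. Here $P_1$ is a first order differential operator
whose coefficients are tame linear functions of $k$.
\begin{proof}
Consider the vector fields $U=e\times n$ and $U'=e'\times n$. We have
$U'J=0$. Integration by parts along the parallels gives
$\Pi k_1U=-\Pi(Uk_1)$ for any function $k_1$. Both fields are perpendicular
to $M$ along $M$, and $\det(U,U')=\pm n_2\sin\om$.

If $\xi$ is as in i), then $\det(\xi,U)$ and $\det(\xi,U')$ vanish on $M$.
By Cramer's rule, $\xi=k_1U+k_2U'$ with smooth $k_1,k_2$. Thus
$\Pi\xi J=-\Pi(Uk_1)J$, which proves i).

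For ii), write $\De=\sum\Omega_i^2$, where the $\Omega_i$ generate the
rotations about the coordinate axes. As above, $k\Omega_i=k_1U+k_2U'$. Hence
$$
\Pi k\Omega_i^2J=\Pi\big(-(Uk_1)\Omega_i+k_2[U',\Omega_i]\big)J .
$$
\end{proof}
\end{lem}

Let the axis of the body be $n$. Denote by $\vartheta(n)$ the polar angle of
the point of $\Ga$ with azimuth zero, and set
$$
\Phi(n)=R_{\om-\vartheta(n)}\,n .
$$
This is a diffeomorphism of $S^2$ close to the identity. By the uniqueness in
Proposition~\ref{red}, it commutes with $n\mapsto-n$ and with the reflection
in $M$. The direction of the contact point is $R_{\vartheta(n)}e$. A radial
displacement $v\in\cH$ of the body takes at this point the value
$$
v\big(n\cdot R_{\vartheta(n)}e\big)=(Jv)(\Phi(n)).
$$
The next lemma straightens $\Phi$. The condition $a=0$ in it makes the circle
map mentioned in the introduction conjugate to a rotation.

\begin{lem}\label{fact}
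There are a number $a$, zonal diffeomorphisms $\chi,\eta$, and a
diffeomorphism $\Psi$ preserving every parallel, all smooth tame in $(u,p)$,
such that
\begin{equation}\label{straight}
(Jv)\circ R_{-a}\Phi=J(v\circ\chi)\circ\Psi\eta\qquad\text{for all }v\in\cH .
\end{equation}
If $u=0$, then $a=\om-\vp$ and $\chi=\eta=\Psi=\mathrm{id}$.
\begin{proof}
We first solve $\Phi=R_a\chi'\eta$ on the circle $M$, with $\chi-\mathrm{id}$
and $\eta-\mathrm{id}$ odd. The right hand side is the map
$\be\mapsto a+\om+\chi(\eta(\be)-\om)$. Divide its variation by
$\chi_\be(y-\om)$, where $y=\eta(\be)$ and $\chi_\be$ is the derivative of
$\chi$. The result is
$$
\frac{\dot a}{\chi_\be(y-\om)}+\frac{\dot\chi}{\chi_\be}(y-\om)
+(\dot\eta\circ\eta^{-1})(y).
$$
The last two terms are those of Lemma~\ref{coh} i). So $\dot a$ is determined
by taking the mean, and that lemma then determines $\dot\chi,\dot\eta$. Thus
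(H1) applies and gives $a,\chi,\eta$.

The map $\Phi_1=(\chi')^{-1}R_{-a}\Phi\eta^{-1}$ of $S^2$ fixes $M$ pointwise
and commutes with the reflection in $M$. Set
$$
\Psi_3=n_3,\qquad \Psi_1=\frac{\Phi_1(n)\cdot e'-n_3\cos\om}{\sin\om}.
$$
The function $1-\Psi_1^2-\Psi_3^2$ is even in $n_2$ and vanishes on $M$.
Hence it equals $n_2^2\varrho$, where $\varrho$ is smooth and close to $1$.
Set $\Psi_2=n_2\sqrt\varrho$. Then $\Psi$ maps $S^2$ to itself and is close to
the identity, so it is a diffeomorphism. It preserves the parallels, and
$\Psi(n)\cdot e'=\Phi_1(n)\cdot e'$. This gives \eqref{straight}. If $u=0$,
then $\Phi=R_{\om-\vp}$, and the last claim follows from the local uniqueness
in (H1).
\end{proof}
\end{lem}

\subsection{The normal form}
For an operator $T$ on $\cH$ set
$T^\sharp v=\big(T(v\circ\chi^{-1})\big)\circ\eta^{-1}$. Set also
$$
\al_0(p)=-2\pi s\sin\ga,\qquad \al_1(p)=2\pi s\,(2\cos\ga+\ka\ze).
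$$

\begin{prop}\label{nf}
There are a number $b$, zonal differential operators
$$
B=f(1-\De)+V,\qquad A=g(1-\De)+W,
$$
with functions $f,g$ and vector fields $V,W$, and linear operators
$\cR,T_1,T_2$, all smooth tame in $(u,p)$, such that $\cR$ has order zero and
\begin{equation}\label{inter}
\cL^\sharp B=A\cL_0+\cR+aT_1+bT_2 .
\end{equation}
At $(u,p)=(0,q)$ we have $A=B=1-\De$ and $\cR=0$. If $u=0$ and $\vp=\om$,
then
\begin{equation}\label{b}
b=\frac{\al_1(p)}{\al_0(p)}-\frac{\al_1(q)}{\al_0(q)} .
\end{equation}
\begin{proof}
\emph{Step 1. The structure of $\cL$.} The configurations are equivariant
under rotations about $e$. So an integral over $\Ga$, as a function of $n$,
is obtained by applying $2\pi\Pi$ to its density at azimuth zero. Thus
\eqref{var} gives
$$
\cL v=\Pi\big[w\cdot(Jv)\circ\Phi\big]+\cI v,
$$
where the weight $w$ is close to $\al_0(q)$. The operator $\cI$ is a sum of
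two integrals $\int k(n,x)\,v(n\cdot x)\,dx$ with smooth kernels. One is over
$S^2$, and the other over the radial projection of $S$. Parameterize the
latter domain by a fixed spherical cap. Both integrals then become averages
of weighted compositions of $v$ with diffeomorphisms close to rotations.
Hence all such integrals have order zero.

Let $D$ be a zonal differential operator of order $j\in\{1,2\}$. In $\cI Dv$
we move $D$ onto the kernel by Green's formula. This leaves integrals of the
same type, and a line integral that contains derivatives of $v(n\cdot x)$ in
$x$ of order at most $j-1$. If $\Omega$ is an infinitesimal rotation, then the
derivative of $v(n\cdot x)$ at $x=e'$ in the direction $\Omega e'$ equals
$-(\Omega Jv)(n)$. Therefore
\begin{equation}\label{green}
\cI Dv\equiv\Pi\big[(PJv)\circ\Phi\big],
\end{equation}
where $P$ is a differential operator of order $j-1$. For $u=0$ and $\vp=\om$
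we have $\Phi=\mathrm{id}$, $w=\al_0(p)$, and the kernel on $S$ is
$-(2\cos\ga+\ka z)$. In that case the computation gives
\begin{equation}\label{model}
\cL(1-\De)\equiv\Pi\big[\al_0(p)(1-\De)+\al_1(p)Y\big]J .
\end{equation}

\emph{Step 2. Removing $\Phi$.} For any function $Z$,
$$
Z\circ\Phi-Z\circ R_{-a}\Phi=a\int_0^1(YZ)\circ R_{-ta}\Phi\,dt .
$$
Also $\Pi(Z\circ\Psi\eta)=\big(\Pi(jZ)\big)\circ\eta$, where $j$ is the
Jacobian of $\Psi^{-1}$. By these identities and \eqref{straight}, the
operation $\sharp$ turns $v\mapsto\Pi[(PJv)\circ\Phi]$ into
$\Pi\tilde PJ+aT$. Here $\tilde P$ is a differential operator of the same
order as $P$, and $T$ is a smooth tame linear operator.

We apply this to the line term of $\cL$, and to \eqref{green} with $D$ the
transport of $f(1-\De)$ by $\chi$. By \eqref{green} with $j=1$ we have
$\cI^\sharp V\equiv0$. Thus, for any $f$ and $V$,
\begin{equation}\label{left}
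\cL^\sharp B\equiv
\Pi\big[\tilde wf'(1-\De)+\tilde wV'+\tilde P\big]J+aT_1 ,
\end{equation}
where $\tilde w$ is close to $\al_0(q)$, and $\tilde P$ is a first order
operator that does not depend on $V$.

From now on $\al_i=\al_i(q)$ unless stated otherwise. The operator $\cL_0$
commutes with $\De$, and zonal operators commute with $\Pi$. The eigenvalues
of $\cL_0-\al_0\Pi J$ are $O(l^{-3/2})$, so $W(\cL_0-\al_0\Pi J)\equiv0$.
Hence \eqref{model} gives
\begin{equation}\label{right}
A\cL_0\equiv\Pi\big[\al_0g(1-\De)+\al_0W+\al_1gY\big]J .
\end{equation}

\emph{Step 3. Terms of order two.} Apply Lemma~\ref{coh} ii) to the
restriction of $\log(\tilde w/\al_0)$ to $M$. We get positive $f,g\in\cH$,
with $\log f$ of mean zero on $M$, such that
$$
\tilde w(\be)f(\be-\om)=\al_0g(\be).
$$
Then $\tilde wf'-\al_0g$ vanishes on $M$. By Lemma~\ref{parts} ii),
$$
\Pi(\tilde wf'-\al_0g)(1-\De)J=\Pi P_1J
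$$
with $P_1$ of first order.

\emph{Step 4. Terms of order one.} Let $\sigma\in\cP$ be the
$\bo_\be$-component, along $M$, of the first order part of
$P_1+\tilde P-\al_1gY$. It does not depend on $V,W$. By Lemma~\ref{coh} i),
there are odd $V,W\in\cP$ and a number $b$ with
$$
\frac{\sigma}{\al_0g}(\be)+\frac Vf(\be-\om)-\frac Wg(\be)=b .
$$
Multiplying by $\al_0g$, we obtain $\sigma+\tilde wV'-\al_0W=b\al_0g$ on $M$.
Now subtract \eqref{right} from \eqref{left} and use Lemma~\ref{parts} i).
This gives \eqref{inter} with $T_2=\Pi\al_0gYJ$.

Finally, let $u=0$ and $\vp=\om$. By \eqref{model} we have $f=1$,
$g=\al_0(p)/\al_0(q)$, $P_1=0$ and $\sigma=\al_1(p)-\al_1(q)g$. So $V=W=0$,
and \eqref{b} holds. If moreover $p=q$, then $A=B=1-\De$ and $a=b=0$, so
\eqref{inter} gives $\cR=0$.
\end{proof}
\end{prop}

\section{Solving the equations up to one harmonic}\label{nash}

We use the contact angle and the density as unknowns, in order to impose
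$a=b=0$. We also allow an error in the resonant harmonic.

\begin{prop}\label{solve}
For small $\ep$ there are Lipschitz families $u_\ep\in\cH$,
$p_\ep\in\cD$, $\mu_\ep\in\R$ over $\La$ such that
\begin{equation}\label{sol}
E(u_\ep,p_\ep)=\mathrm{const}+\mu_\ep P_m ,
\end{equation}
and $u_\ep-\ep P_m$ is orthogonal to $1$ and $P_m$. In all the Lipschitz
norms,
\begin{equation}\label{exp}
u_\ep=O(\ep),\qquad p_\ep=q+O(\ep),\qquad \mu_\ep=\ep\la_m(q)+O(\ep^2).
\end{equation}
\begin{proof}
The unknown is $X=(u_1,E_0,\mu,\ga,\vp)$, where $u_1\in\cH$ is orthogonal to
$1$ and $P_m$, and the other components are scalars. Set $u=\ep P_m+u_1$,
$p=(\ga,\vp,\ka(q))$, and
$$
\cF(X,\ep)=\big(E(u,p)-E_0-\mu P_m,\ a,\ b\big).
$$
This map is smooth tame. It vanishes at $\ep=0$ and
$X_0=(0,E(0,q),0,\ga(q),\om)$. By \eqref{inter}, $\cL$ differs from
$$
\tilde\cL v=\big((A\cL_0+\cR)B^{-1}(v\circ\chi)\big)\circ\eta
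$$
by smooth tame operators multiplied by $a$ and $b$, which are components of
$\cF$. So the hypothesis of (H2) will hold if we find a smooth tame inverse
for the operator obtained from $D_X\cF$ by replacing $\cL$ with $\tilde\cL$.

\emph{Step 1. The infinite dimensional part.} Let $\cL_1$ be $\cL_0$ with the
eigenvalues in degrees $0$ and $m$ replaced by $1$. By \eqref{dio},
$\|\cL_1^{-1}v\|_k\le C\|v\|_{k+7/4}$. The elliptic operators $A,B$ are close
to $1-\De$. Hence they are invertible, and their inverses gain two
derivatives, with tame estimates. Write
$$
A\cL_1+\cR=(1+\cK)A\cL_1,\qquad \cK=\cR\cL_1^{-1}A^{-1}.
$$
The operator $\cL_1^{-1}A^{-1}$ gains a quarter of a derivative. So $\cK$ is
compact on $H^k$ for every integer $k\ge0$. By \eqref{zero} and
interpolation,
\begin{equation}\label{K}
\begin{aligned}
\|\cK v\|_k&\le C_k\big(\|A^{-1}v\|_{k+7/4}+\|u\|_{k+r}\|v\|_0\big)\\
&\le\tfrac12\|v\|_k+C_k'\big(1+\|u\|_{k+r}\big)\|v\|_0 .
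\end{aligned}
\end{equation}

The family $\cR$ is smooth tame and vanishes at $(0,q)$. Hence, for some $r$,
its norm from $H^r$ to $L^2$ tends to zero as $(u,p)\to(0,q)$. It is also
uniformly bounded on $L^2$. By interpolation, its norm from $H^{1/4}$ to
$L^2$ tends to zero. Thus $\|\cK\|_{L^2\to L^2}\le1/2$ in a neighborhood of
$(X_0,0)$.

In this neighborhood, which does not depend on $k$, the operator $1+\cK$ is
injective on every $H^k$. By the Fredholm alternative it is bijective, and
\eqref{K} gives tame estimates for its inverse. So $A\cL_1+\cR$ has a tame
inverse, uniformly in $q$. The identity
$T^{-1}-\hat T^{-1}=T^{-1}(\hat T-T)\hat T^{-1}$ shows that this inverse is
Lipschitz in $q$, with tame bounds, and continuous in $(X,\ep)$. It is
therefore a smooth tame map of families.

\emph{Step 2. The finite dimensional part.} By Step 1, $\tilde\cL$ differs by
an operator of rank at most two from an operator with a smooth tame inverse.
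Take the two coefficients of this difference as additional unknowns, and
regard the orthogonality of $\dot u_1$ to $1,P_m$ as two equations. We can
then eliminate $\dot u_1$. What remains is a linear system of six equations
in six scalar unknowns. Its matrix is a smooth function of $(X,\ep)$ with
entries in the Banach algebra of Lipschitz functions on $\La$. Since $\La$ is
compact, it suffices to check that the system is uniquely solvable at
$(X_0,0)$ for each $q$.

At this point $\tilde\cL=\cL_0$, and the derivatives of $E$ in $p$ are
constant functions on $S^2$. The harmonics of degree other than $0$ and $m$
in the first equation determine $\dot u_1$. The harmonic of degree $m$
determines $\dot\mu$. By Lemma~\ref{fact}, $\bo_\vp a=-1$ and $\bo_\ga a=0$.
By \eqref{b} and \eqref{twist}, $\bo_\ga b\ne0$. So the last two equations
determine $\dot\vp$ and $\dot\ga$. The constant term of the first equation
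then determines $\dot E_0$.

Now (H2) gives a smooth curve $X(\ep)$ in the space of Lipschitz families,
with $X(0)=X_0$ and $\cF(X(\ep),\ep)=0$. Differentiating \eqref{sol} at
$\ep=0$ and taking the harmonic of degree $m$, we get $d\mu/d\ep=\la_m(q)$.
Taylor's formula yields \eqref{exp}.
\end{proof}
\end{prop}

\section{Implications for floating}\label{impli}

\subsection{Bodies that float in every orientation}

\begin{thm}\label{main}
Fix a capillary constant $\ka>0$ and a contact angle $0<\ga<\pi$. For almost
every $\rho>0$ there are homogeneous bodies in $\R^3$ of relative density
$\rho$ that float stably in every orientation and are not balls.

They can be taken to be centrally symmetric bodies of revolution, with
$C^\infty$ boundaries of positive Gaussian curvature. Moreover, for every
$r_0>0$ some ball of radius less than $r_0$ is a $C^\infty$ limit of such
bodies.
\begin{proof}
By scaling, we may work with bodies close to the unit ball and let $\ka$
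vary. The bound on the radius becomes a bound $\ka<\ka_0$, and countably many
values of $\ka_0$ suffice. Let $p_*$ be a simple resonance with contact angle
$\ga$ and $\ka<\ka_0$. By Proposition~\ref{res}, it is enough to prove the
claim for almost every $\rho$ in some open interval $I$ containing
$\rho(p_*)$.

Choose $\mathcal B$ so small that $\ka<\ka_0$ on it and that
$\Theta=(\ga,\rho,\la_m)$ is a diffeomorphism near it. For $\rho\in I$ set
$q_0(\rho)=\Theta^{-1}(\ga,\rho,0)$. We take $I$ so small that the closure of
this curve lies in the interior of $\mathcal B$, and that $d\vp/d\rho$ is
bounded away from zero on it. Then Lemma~\ref{meas} applies, with the same
$l_1$ and $C_1$, to all curves close to $q_0$ in the Lipschitz norm. By
Definition~\ref{simple} i), we can shrink $I$ so that the functions $\la_l$
with $l<l_1$, $l\ne m$ are bounded away from zero along $q_0$.

Let $q(\rho)$ be any curve close to $q_0$ in the Lipschitz norm, and let
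$\de$ be small. The conditions \eqref{dio} with $l<l_1$ hold along it. The
$k$-th condition in the first line of \eqref{dio} fails on a set of measure
$O(\de k^{-2})$. Together with Lemma~\ref{meas}, this gives
\begin{equation}\label{bad}
\operatorname{meas}\{\rho\in I:q(\rho)\notin\La\}\le C\de ,
\end{equation}
where $C$ does not depend on $\de$ or on the curve. In particular,
$\La\ne\emptyset$ for small $\de$.

Fix such a $\de$. For small $\ep\ne0$ and $q\in\La$ set
$$
\Theta_\ep(q)=\big(\ga(p_\ep(q)),\ \rho(p_\ep(q)),\ \mu_\ep(q)/\ep\big).
$$
By \eqref{exp}, the map $(\Theta_\ep-\Theta)\circ\Theta^{-1}$ on
$\Theta(\La)$ has Lipschitz norm $O(\ep)$. Extend it to a map
$h_\ep:\R^3\to\R^3$ with Lipschitz norm $O(\ep)$. Then $\mathrm{id}+h_\ep$ is
invertible, and its inverse is $\mathrm{id}+O(\ep)$ in the Lipschitz norm. So
the curves
$$
q_\ep(\rho)=\Theta^{-1}(\mathrm{id}+h_\ep)^{-1}(\ga,\rho,0)
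$$
converge to $q_0$ in the Lipschitz norm, and \eqref{bad} holds for them when
$\ep$ is small.

Suppose that $q=q_\ep(\rho)$ belongs to $\La$. Then
$\Theta_\ep(q)=(\ga,\rho,0)$. Thus $p_\ep(q)$ has exactly the prescribed
contact angle and density, and $\mu_\ep(q)=0$. By \eqref{sol} and
Proposition~\ref{red}, the body $K_{u_\ep(q)}$ floats stably in every
orientation. It is a body of revolution, symmetric about the origin. It is
not a ball, since $u_\ep(q)$ has the nonzero component $\ep P_m$. Its
curvature is positive, since $u_\ep=O(\ep)$.

Take a sequence of nonzero $\ep_j\to0$. By \eqref{bad} and Fatou's lemma, all
$\rho\in I$ outside a set of measure $C\de$ satisfy $q_{\ep_j}(\rho)\in\La$
for infinitely many $j$. For these $\rho$ the bodies converge to the unit
ball in $C^\infty$, and the capillary constants converge to
$\ka(q_0(\rho))\in(0,\ka_0)$. Letting $\de\to0$ completes the proof.
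\end{proof}
\end{thm}

\subsection{The density of neutral equilibrium}

If $\psi=0$, the liquid surface is flat. By \eqref{rho}, this happens for
balls of every size at the density
$$
\rho_\ga=\frac{2+3\cos\ga-\cos^3\ga}{4}.
$$
Here $F=0$. By \eqref{lam}, the resonance condition becomes
$P_l''(\cos\ga)=0$, and it no longer involves the size. The next theorem
shows that this density is a true exception to our construction. No symmetry
of the bodies is assumed in it.

\begin{thm}\label{rigid}
For almost every $\ga\in(0,\pi)$ the following holds. Let $K_j$ be
homogeneous bodies of density $\rho_\ga$ that float in every orientation, in
a given liquid, at the contact angle $\ga$. Suppose that they converge in
$C^\infty$ to a ball of any radius. Suppose also that their equilibria
converge to the flat one in all Sobolev norms, uniformly in the orientation.
Then $K_j$ is a ball for all large $j$.
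\begin{proof}
Apply Lemma~\ref{meas} to compact arcs of the curve $\ga\mapsto(\ga,\ga,1)$,
and use the Borel--Cantelli lemma. Discard also the countably many $\ga$ for
which some $P_l''(\cos\ga)$ with $l\ge2$ vanishes. For almost every $\ga$ we
get $|\la_l(\ga,\ga,1)|\ge\de l^{-7/4}$ for some $\de>0$ and all $l\ge2$. By
\eqref{lam}, the same bound holds at $(\ga,\ga,\ka)$, with $\de$ locally
uniform in $\ka>0$.

After a translation and a dilation we may assume that $K_j=K_{u_j}$, where
$u_j\to0$ has no harmonics of degrees $0$ and $1$. The capillary constants
$\ka_j$ then converge to a positive limit. By Proposition~\ref{red}, the
function $E(u_j,p_j)$ is constant, where $p_j=(\ga,\ga,\ka_j)$. So is
$E(0,p_j)$. Taylor's formula and interpolation give, for some fixed $r$,
$$
\|u_j\|_{-2}\le C\|D_uE(0,p_j)u_j\|_0\le C'\|u_j\|_r^2
\le C'\|u_j\|_{-2}\|u_j\|_{2r+2}.
$$
Hence $u_j=0$ for large $j$.
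\end{proof}
\end{thm}

\end{document}
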